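\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\Grit}{\mathbf G}
\newcommand{\Borch}{\mathbf B}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Niemeier lattices, twining genera and Borcherds products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F50, 11F46, 11F33}
\keywords{Borcherds products, Jacobi forms, umbral moonshine, Conway moonshine}

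\begin{abstract}
Wang and Williams proved that the infinite products built from the twining genera of Mathieu moonshine are single-valued meromorphic Borcherds products. We extend this to the umbral and Conway moonshines of all $24$ Niemeier lattices, and to all commuting pairs in $M_{24}$. The main tool is an integrality theorem, valid at every level, which is proved by intersection theory in characteristic $p$. We also find an identity on $2U\oplus D_{12}$ which expresses the Conway products through additive lifts, including those of weight zero.
\end{abstract}

\maketitle

\section{Introduction}

Mathieu moonshine \cite{EOT} attaches to each element of $M_{24}$ a twining genus, which is a weak Jacobi form of weight $0$ and index $1$. It is one of $24$ such assignments. Let $X$ be a Niemeier lattice and let $G^X$ be its group of isometries preserving a set of simple roots. If $X$ has roots, Cheng and Harrison \cite{CH} derived from umbral moonshine \cite{CDH} a twining genus $\phi^X_g$ for every $g\in G^X$. The root system $A_1^{24}$ gives $M_{24}$. If $X$ is the Leech lattice $\Lambda$, Duncan and Mack-Crane \cite{DM} defined $\phi_g^\Lambda$ for every $g\in\mathrm{Co}_0$ together with an oriented $4$-space fixed pointwise by $g$. Such a $4$-space is always understood when $X=\Lambda$.

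Let $g$ have order $n_g$ and characteristic polynomial $\prod(x^t-1)^{b_t}$. We call $\prod t^{b_t}$ the \emph{shape} of $g$. Its \emph{level} $N_g$ is the least multiple $N$ of $n_g$ with $N\sum b_t/t\in24\ZZ$. Put
$$
k_g=\tfrac12\sum b_t-2,\qquad \eta_g(\tau)=\prod\eta(t\tau)^{b_t},\qquad \varphi_g=\eta_g\phi_{-2,1},
$$
where $\phi_{-2,1}$ and $\phi_{0,1}$ denote the standard weak Jacobi forms of index one. Write $\ee(x)=e^{2\pi ix}$, $q=\ee(\tau)$, $\zeta=\ee(z)$, $s=\ee(\omega)$ and $\phi_g^X=\sum c_g(4l-r^2)q^l\zeta^r$. We study the formal product
\begin{equation}\label{eq:product}
\Phi^X_g=q\zeta s\prod_{(l,r,m)>0}\exp\Big(-\sum_{a\geq1}\frac{c_{g^a}(4lm-r^2)}{a}\,(q^l\zeta^rs^m)^a\Big),
\end{equation}
where $(l,r,m)>0$ means that the first nonzero entry of $(m,l,-r)$ is positive.

For $M_{24}$ this product is due to Cheng \cite{Che} and Cheng--Duncan \cite{CDa}. Its modularity was addressed by Raum \cite{Rau}, Persson--Volpato \cite{PV} and Govindarajan--Samanta \cite{GS}. A delicate point is that the continuation of the product may branch along divisors outside its domain of convergence. Wang and Williams \cite[Theorem 1.3]{WWb} showed that this does not happen for $M_{24}$. They expanded the twining genera at all cusps by computer and found integral multiplicities. For other $X$, and $g$ fixing a $4$-space, the products occur in the dyon counting of Paquette--Volpato--Zimet \cite{PVZ}, where integrality comes from the physical interpretation of twisted sectors.

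Our first result covers all $24$ lattices.

\begin{theorem}\label{th:main}
Let $X$ be a Niemeier lattice and $g\in G^X$. The vector-valued modular form attached to $(\phi^X_{g^d})_{d|N_g}$ has integral Fourier coefficients, and $\Phi_g^X$ is its Borcherds product on $U(N_g)\oplus U\oplus A_1$. Thus $\Phi_g^X$ is a single-valued meromorphic Siegel modular form of weight $k_g$. Moreover:
\begin{enumerate}
\item it is modular with a multiplier on $\Gamma_0^{(2)}(N_g)$ whenever the $\phi^X_{g^d}$ have rational coefficients, in particular whenever $X\neq\Lambda$;
\item it is holomorphic if and only if $g$ has shape $1^{24}$, $1^82^8$, $2^{12}$, $1^63^6$ or $1^42^24^4$.
\end{enumerate}
\end{theorem}

Persson and Volpato \cite{PV} defined a product $\Phi_{g,h}$ for each commuting pair in $M_{24}$ and derived its transformation laws. The theorem of Wang and Williams concerns $g=1$. We extend it to all pairs, using the twisted sectors computed in \cite{GPRV}.

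\begin{theorem}\label{th:pairs}
Let $g,h\in M_{24}$ generate an abelian group of exponent $e$ with $o$ orbits on $24$ points. Up to a constant factor and a real translation of $\omega$, the function $\Phi_{g,h}$ is a meromorphic Borcherds product of weight $o/2-2$ on $U(e^2)\oplus U(e^2)\oplus A_1$.
\end{theorem}

The proof of Theorem \ref{th:main} does not use the computer calculation of multiplicities to obtain integrality. It rests on a general statement. A \emph{twining system} of order $n$ and level $N$, where $n|N$, consists of a cyclic group $\langle g\rangle$ of order $n$, a number $\theta\in\frac1N\ZZ$, and weak Jacobi forms $\phi_{g^t}$ of weight $0$ and index $1$ such that:
\begin{itemize}
\item[(i)] for every $t$, the form $\phi_{g^t}$ has character $\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\mapsto\ee(-t^2\theta cd)$ on $\Gamma_0(n_{g^t})$;
\item[(ii)] each Fourier coefficient at infinity is a rational-valued virtual character of $\langle g\rangle$.
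\end{itemize}
The associated vector-valued form has rational coefficients $\hat c_{a,j}(\nu,r)$, with $a,j\in\ZZ/N$; see \S\ref{ss:fam}. Formally, $\hat c_{a,j}(\nu,r)$ is the multiplicity of the eigenvalue $\ee(j/N)$ in the $q^\nu\zeta^r$ term of the $g^a$-twisted sector.

\begin{theorem}\label{th:int}
Consider a twining system of order $n$, a prime $p$, and the exact power $p^k$ dividing $n$. Suppose that some $\hat c_{a,j}(\nu,r)$ is not $p$-integral. Then $k\geq1$, and there is a coefficient $\hat c_{a,j}(\nu,1)$ which is not $p$-integral and satisfies
$$
p^k\nmid a,\qquad \nu\leq\frac16-\frac{p}{12(kp-k+1)}.
$$
The inequality is strict if $k\geq2$.
\end{theorem}

The bound is $1/12$ for $k=1$ and at most $1/8$ for $k=2$ and for $p^k=8$. In Mathieu moonshine the coefficients in question vanish for $\nu<1/8$, by the optimal growth property of \cite{CDb}. This explains the integrality found in \cite{WWb}. Conditions (i) and (ii) alone do not suffice; see Remark \ref{rem:counter}.

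Theorem \ref{th:int} refines Sturm's bound \cite{Stu}. The use of intersection numbers to compare $p$-adic valuations at different cusps goes back to Deligne--Rapoport \cite{DR}; see also \cite{CNS}. We apply it to the full torsion scheme of the universal elliptic curve. Viewing twining functions on this scheme is an idea from equivariant elliptic cohomology (cf.\ \cite{Gant}).

Finally we turn to additive lifts. Following Eguchi--Hikami \cite{EH}, Wang and Williams \cite[Theorem 1.4]{WWb} identified the product with the additive lift $\Grit(\varphi_g)$ for ten shapes of $M_{24}$. They needed correction factors for $3B$ and $4C$, and did not treat non-positive weight. For the Leech lattice there is a uniform answer. Let $\varepsilon_g$ be the Dirichlet character of $\eta_g$ modulo $N_g$, and put
$$
\Grit(\varphi_g)=\sum_{m\geq1}\frac{s^m}{m}\sum_{ad=m}\ \sum_{b\bmod d}a^{k_g}\varepsilon_g(a)\,\varphi_g\Big(\frac{a\tau+b}{d},az\Big).
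$$

\begin{theorem}\label{th:add}
Let $g\in\mathrm{Co}_0$ fix a $4$-space and have all $b_t\geq0$. If $k_g>0$ then $\Phi^\Lambda_g=\Grit(\varphi_g)$. If $k_g=0$ then
$$
1+D_g\Phi_g^\Lambda=\exp\big(D_g\Grit(\varphi_g)\big),\qquad D_g=\pm\prod t^{b_t/2},
$$
where the sign depends on the orientation. For arbitrary exponents $b_t$, formula \eqref{eq:addgen} holds.
\end{theorem}

The second formula applies, with $D_g=\pm N_g$, to the Mathieu products of types $10A$, $11A$, $12A$, $14AB$ and $15AB$.

Section 2 sets up families of Jacobi forms and recalls the twining genera. Section 3 contains the proofs. Appendix A gives the data for five exceptional umbral systems.

\section{Preliminaries}

\subsection{Families of Jacobi forms}\label{ss:fam}
Let $A$ be a finite abelian group. An \emph{$A$-family} is a collection of weak Jacobi forms $\phi_{x,y}$ $(x,y\in A)$ of weight $0$ and index $1$ with $\phi_{x,y}|\gamma=\phi_{(x,y)\gamma}$ for all $\gamma\in\SL_2(\ZZ)$. For a character $\lambda$ of $A$ put
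$$
\hat\phi_{x,\lambda}=\frac1{|A|}\sum_{y\in A}\overline{\lambda(y)}\,\phi_{x,y}=\sum_{\nu,r}\hat c_{x,\lambda}(\nu,r)q^\nu\zeta^r .
$$
We call $x$ the \emph{sector}. The sector is \emph{integral} if all $\hat c_{x,\lambda}(\nu,r)$ are integers, that is, if the coefficients of $\phi_{x,y}$ are virtual characters in $y$. The definitions give
$$
\hat\phi_{x,\lambda}|T=\lambda(x)\hat\phi_{x,\lambda},\qquad
\hat\phi_{x,\lambda}|S=\frac1{|A|}\sum_{y,\mu}\overline{\lambda(y)\mu(x)}\,\hat\phi_{y,\mu}.
$$
Take $A=\ZZ/M\times\ZZ/N$ and write $(l,j)$ for the character $y\mapsto\ee(ly_1/M+jy_2/N)$. These equations say that the theta components of the $\hat\phi_{x,\lambda}$ form a weakly holomorphic modular form of weight $-1/2$ for the Weil representation of $U(N)\oplus U(M)\oplus A_1$. For $M=1$ this is the construction of \cite{WWa,WWb}; see also \cite{Car}.

\subsection{Borcherds products}

\begin{proposition}\label{prop:B}
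Suppose that $\hat c_{x,\lambda}(\nu,r)\in\ZZ$ whenever $4\nu\leq r^2$. Up to a monomial in $q,\zeta,s$, the product
\begin{equation}\label{eq:B}
\prod_{(l,r,m)>0}\ \prod_{j\bmod N}\big(1-\ee(j/N)q^{l/M}\zeta^rs^m\big)^{\hat c_{(m,0),(l,j)}(lm/M,\,r)}
\end{equation}
is a meromorphic Borcherds product of weight $\frac12\hat c_{0,0}(0,0)$ on $U(N)\oplus U(M)\oplus A_1$. If the factors with $m=0$ give, up to a monomial, a Jacobi form $\varphi$ of index one, then this Borcherds product equals
\begin{equation}\label{eq:FJ}
\varphi\, s\,\exp\Big(-\sum_{m\geq1}\frac{s^m}{m}\sum_{ad=m}\ \sum_{b\bmod d}\phi_{(d,0),(-b,a)}\Big(\frac{a\tau+b}{d},az\Big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
The first claim is \cite[Theorem 13.3]{Bor} at a primitive isotropic vector of $U(N)$. For the second, substitute $\phi_{(d,0),(-b,a)}=\sum_{i,j}\ee(-bi/M+aj/N)\hat\phi_{(d,0),(i,j)}$ into \eqref{eq:FJ}. The sum over $b$ selects the exponents $\nu=ld/M$ with $l\equiv i\bmod M$. So the exponential is the part of \eqref{eq:B} with $m>0$. The leading Fourier--Jacobi coefficient divided by $\varphi$ is a monomial which transforms like a Jacobi form with unitary multiplier. Such a monomial has index zero and is constant.
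\end{proof}

The same theorem of Borcherds gives the divisor. If $v$ is a primitive dual vector with $v^2/2=\delta>0$ and class $(x,\lambda,r)$, then $v^\perp$ has multiplicity $\sum_{i\geq1}\hat c_{ix,\lambda^i}\big(i^2(r^2/4-\delta),ir\big)$.

\subsection{Twining systems}
In a twining system $\phi_{g^t}$ depends only on $\gcd(t,n)$, and it is invariant under $\Gamma_0(N/t)$ for $t|N$. So there is a unique $\ZZ/N$-family with $\phi_{0,t}=\phi_{g^t}$. Its coefficients $\hat c_{a,j}(\nu,r)$ are rational by \cite[Lemma 5.6]{WWa}. Writing $(a,b)=t(c,d)$ with $c,d$ coprime, we get from (i)
\begin{equation}\label{eq:untw}
\phi_{a,b}=\ee(-\theta ab)\,\phi_{g^b}\qquad\text{if } n|a .
\end{equation}
Hence the sectors $a\equiv0\bmod n$ are integral.

Write $\phi_{g^t}=\frac1{12}\chi(g^t)\phi_{0,1}+T_{g^t}\phi_{-2,1}$, with $\chi(g^t)$ constant and $T_{g^t}$ of weight $2$. The series
$$
\xi=\frac{\phi_{0,1}}{12\phi_{-2,1}}-\frac1{12}=\frac{\zeta}{(1-\zeta)^2}+\sum_{l\geq1}\sum_{d|l}d(\zeta^d-2+\zeta^{-d})q^l
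$$
is the first Weierstrass coordinate on the Tate curve. Define $\chi_{a,b}$ and $u_{a,b}(\tau)$ by
$$
\phi_{a,b}=(\chi_{a,b}\,\xi+u_{a,b})\phi_{-2,1}.
$$
If $(a,b)=(0,t)\gamma$, then $\chi_{a,b}=\chi(g^t)$ and $u_{a,b}=T_{g^t}|_2\gamma+\chi(g^t)/12$.

By (ii), $\chi$ is an integral combination of permutation characters. So $\chi_{a,b}$ is an integral combination of the functions $d\cdot1_{d|a}1_{d|b}$ with $d|n$, and its Fourier transform $\hat\chi_{a,j}$ is always an integer. Thus a sector is $p$-integral exactly when the series $\hat u_{a,j}$ are. For $\nu<1$, the coefficient of $q^\nu$ in $\hat u_{a,j}$ is $\hat c_{a,j}(\nu,1)$.

\subsection{The twining genera}\label{ss:genera}
Every $\phi^X_g$ is a weak Jacobi form beginning $2\zeta+(\operatorname{tr}g-4)+2\zeta^{-1}+O(q)$. We use the following three facts.

\smallskip
\noindent(L) \emph{The Leech lattice} \cite{DM}. Let $\Omega_v,\Omega_+,\Omega_-$ be the nontrivial cosets of $D_{12}$ in its dual, with $(1,0,\dots,0)\in\Omega_v$ and $(\frac12,\dots,\frac12)\in\Omega_+$. Let $\Theta_v,\Theta_\pm$ be their theta functions on $\HH\times\CC^{12}$. Then
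$$
\psi=\frac{\Theta_v-\Theta_+}{\eta^{12}},\qquad
\varphi=\frac{\Theta_+-\Theta_-}{\eta^{12}}=\prod_{i=1}^{12}\frac{\vartheta(\tau,z_i)}{\eta(\tau)}
$$
are Jacobi forms of weight $0$ and index $D_{12}$ on $\SL_2(\ZZ)$. Here $\vartheta$ is the odd theta function, with $\phi_{-2,1}=\vartheta^2/\eta^6$. The form $\psi$ is the graded supercharacter of the twisted Conway module under a maximal torus of $\mathrm{Spin}(24)$. The group $\mathrm{Co}_0$ lifts isomorphically to $\mathrm{Spin}(24)$. In suitable coordinates the lift of $g$ is $\exp(2\pi i\rho)$, with $\rho_1=\rho_2=0$ and $n_g\rho\in D_{12}$. The definition in \cite{DM} then reads
$$
\phi^\Lambda_{g^b}(\tau,z)=\psi(\tau,zw+b\rho),\qquad w=(1,1,0,\dots,0).
$$

\noindent(M) \emph{The Mathieu group}. For $g\in M_{24}$ the forms $\phi_{g^t}$ are a twining system of level $N_g$ with $\theta=-1/N_g$. Condition (ii) follows from \cite{Gann}. Condition (i) follows from the known multipliers $\ee(cd/N_g)$, since the cycle shapes satisfy $1/N_{g^t}\equiv t^2/N_g\bmod 1/n_{g^t}$.

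The mock modular forms of Mathieu moonshine are $H_g=\frac{\chi(g)}{24}H_1-T_g/\eta^3$, where $H_1=-2q^{-1/8}+O(q^{7/8})$. By \cite{CDb}, $H_g$ has no polar term at any cusp of $\Gamma_0(n_g)$ other than $\infty$. Multiplying by $\eta^3$ gives
\begin{equation}\label{eq:opt}
u_{a,b}=O(q^{1/8})\qquad\text{if } n\nmid a.
\end{equation}

\noindent(U) \emph{The remaining lattices}. The umbral twining genera are tabulated in \cite{CH} and \cite[Table 3 and \S7.1]{PVZ}, and their coincidences in \cite[Table 4]{CHVZ}. Each system $(\phi^X_{g^t})_t$ with $X\neq\Lambda$ has rational coefficients. It equals a system in (L) or (M) of the same shape, or one of the five systems in Appendix A.

\section{Proofs of the main theorems}

We begin with the integrality theorem, which needs an elementary inequality.

\begin{lemma}\label{lem:num}
Let $m_1,\dots,m_k$ be non-negative integers, not all zero, and put
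$$
\ell_j=2m_j-(p-1)\sum_{i>j}m_i-(p-1)\sum_{i<j}p^{2(i-j)}m_i .
$$
There is a $j$ with $m_j>0$ and $\ell_j\geq1+\frac{p}{kp-k+1}$, and the inequality can be taken strict if $k\geq2$.
\end{lemma}

\begin{proof}
The bound decreases strictly with $k$, so we may assume $m_k\geq1$. Take the positive weights $\mu_j=jp^j-(j-1)p^{j-1}$ for $j<k$ and $\mu_k=p^k(k+\frac2{p-1})$. Then $\sum_{j<i}\mu_j=(i-1)p^{i-1}$, and downward induction gives
$$
(p-1)\sum_{j>i}p^{2(i-j)}\mu_j=p^{i-1}\big((i+1)(p-1)+2\big)\qquad(i<k).
$$
So $m_i$ cancels from $\sum\mu_j\ell_j$ for $i<k$. With $C=p^{k-1}(p+1)/(p-1)$ we find
$$
\sum_j\mu_j\ell_j=C(kp-k+1+p)\,m_k,\qquad \sum_j\mu_j=C(kp-k+1).
$$
Hence $\max\ell_j$ is at least the stated bound, and equality forces all $\ell_j$ to equal it. For $k\geq2$ this is impossible, because $\ell_1$ is an integer and the bound lies strictly between $1$ and $2$. Finally, $\ell_j>0$ implies $m_j>0$.
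\end{proof}

\begin{proof}[Proof of Theorem \ref{th:int}]
We use \cite{KM} for modular curves, Tate curves and Igusa curves. Write $N=p^KN_0$ with $p\nmid N_0$. Choose a multiple $N_1\geq3$ of $N_0$ prime to $p$, and fix an isomorphism $\CC\cong\overline\QQ_p$. Let $R$ be the ring of integers of a sufficiently large finite extension of $\QQ_p$, with uniformizer $\varpi$. Let $\pi:\cE\to Y$ be the universal elliptic curve over the modular curve for $\Gamma(N_1)$ over $R$, with zero section $O$ and Hodge bundle $\uo$. The curve $Y$ is smooth and affine, with geometrically irreducible fibres.

\smallskip
\emph{Step 1: reduction modulo $\varpi$.}
The rank two bundle $\mathcal V=\uo^2\otimes\pi_*\mathcal O(2O)$ contains $\uo^2$ as a subbundle. Assign to the torsion point $(a\tau+b)/N$ the elliptic function $\phi_{a,b}/\phi_{-2,1}$. By the transformation law of the family, this defines an algebraic section $f$ of $\mathcal V$ on the generic fibre of $\cE[N]$.

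At any cusp of $Y$ the curve $\cE$ is the Tate curve over $R((q^{1/N_1}))$. There $\mathcal V$ has basis $\xi,1$, and $\cE[N]$ is the disjoint union of the schemes $x^N=q^a$ for $0\leq a<N$. Fourier inversion shows that on the $a$-th piece
\begin{equation}\label{eq:tate}
f=\sum_{j=0}^{N-1}(\hat\chi_{a,j}\,\xi+\hat u_{a,j})\,q^{-aj/N}x^j .
\end{equation}
By hypothesis $f$ does not extend over $R$. Let $e\geq1$ be minimal such that $\varpi^ef$ does, and let $\bar f\neq0$ be its reduction. From now on we work over $\overline{\mathbb F}_p$. Since $\cE[N]$ is finite flat over the integral curve $Y$, sections on it are determined by their Tate expansions. The $\hat\chi_{a,j}$ are integers, so $\bar f$ is a section of $\uo^2$.

\smallskip
\emph{Step 2: the support of $\bar f$.}
Put $E_i=\cE[p^i]$, a divisor on the smooth surface $\cE$. Let $C_j$ be the reduced closure of the points of exact order $p^j$ in ordinary fibres. It is irreducible by Igusa's theorem, and
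$$
E_i=\sum_{j\leq i}p^{i-j}C_j,\qquad C_j=E_j-pE_{j-1}\quad(j\geq1).
$$
The scheme $\cE[N]$ is the disjoint union of the translates $Q+E_K$, where $Q$ runs over the $N_0$-torsion sections. Choose $Q$ such that $\bar f\neq0$ on $Q+E_K$, and regard $\bar f$ as a section on $E_K$ by translation.

Define $0\leq m_j\leq p^{K-j}$ by letting $p^{K-j}-m_j$ be the order of vanishing of $\bar f$ at the generic point of $C_j$, with $m_j=0$ if $\bar f$ is zero there. The divisor $W=\sum m_jC_j$ is nonzero, since $E_K$ has no embedded points. Local lifts of $\bar f$ to $\cE$ are divisible by the equation of $E_K-W$. Therefore $\bar f$ is a section of $\uo^2(W-E_K)|_W$ whose restriction to $C_j$ is nonzero whenever $m_j>0$.

At every cusp, $Q+C_j$ lies in pieces $a$ for which the order of $a/N$ in $\QQ/\ZZ$ has $p$-part $p^j$. At some cusp $Q$ lies in $\mu_{N_0}$, and there these $a$ are multiples of $N/p^j$. If $j\leq K-k$ they are multiples of $n$, so $\bar f$ vanishes on them by \eqref{eq:untw}. Thus
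\begin{equation}\label{eq:supp}
m_j=0\qquad\text{for } j\leq K-k .
\end{equation}
In particular $k\geq1$. For $j>K-k$ the pieces containing $Q+C_j$ satisfy $p^k\nmid a$, at every cusp.

Let $\nu$ be the least exponent of $q$ in the reductions of the series $\varpi^e\hat u_{a,i}$ with $p^k\nmid a$. The corresponding coefficient of $\hat u_{a,i}$ is not $p$-integral. It remains to bound $\nu$.

\smallskip
\emph{Step 3: intersection numbers.}
Pass to a smooth projective curve $B$, finite over the compactification of $Y$, on which all $p^K$-torsion points of the generic fibre are rational. We work on the N\'eron model over $B$, which is semistable. We extend our divisors by $E_i=[p^i]^*O$ and $C_j=E_j-pE_{j-1}$. They have no vertical components, because $[p]$ is quasi-finite.

For a section $P$ and a divisor $F$, write $F\cdot P=\deg P^*\mathcal O(F)$. Put $\kappa=\deg\uo>0$. Then $O\cdot O=-\kappa$, and the discriminant gives $\sum_v\ord_v(q)=12\kappa$, where $v$ runs over the cusps of $B$.

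Let $P$ have order $p^j$. The number $\iota_j=O\cdot P$ depends only on $j$, because for $p\nmid u$ the divisor $[u]^*O-O$ is disjoint from $P$. We have $E_1=p\sum_{pP'=O}P'$, $P'\cdot P=O\cdot(P-P')$ and $E_1\cdot P=O\cdot(pP)$. Taking $P=O$ gives $-\kappa=-p\kappa+p(p-1)\iota_1$. Taking $j\geq2$ gives $\iota_{j-1}=p^2\iota_j$. Hence $\iota_j=\kappa p^{1-2j}$ for $j\geq1$. Since $E_i\cdot P=O\cdot(p^iP)$, we obtain for $i,j\geq1$
\begin{equation}\label{eq:inter}
E_K\cdot P=-\kappa,\qquad
\frac{C_i\cdot P}{\kappa}=\begin{cases}p-1,& i>j,\\ -2,& i=j,\\ (p-1)p^{2(i-j)},& i<j.\end{cases}
\end{equation}

\smallskip
\emph{Step 4: counting zeros.}
Suppose that $m_j>0$ and that $P$ has order $p^j$. By Step 2, $\bar f$ gives a nonzero section $f_P$ of $P^*\uo^2(W-E_K)$ which is regular away from the cusps.

At a cusp $v$, the point $Q+P$ has Tate coordinate $x_0$ with $x_0^N=q^a$ and $p^k\nmid a$. The function $y=x/x_0$ is a coordinate along $P$. No other $p$-power torsion section meets $P$ over $v$, since these sections lie on distinct components of the fibre. So $E_K-W$ has local equation $(y-1)^h$ with $h<p^K$, and $f_P$ is the coefficient of $(y-1)^h$ in $\bar f$. Substitute $x=x_0y$ in \eqref{eq:tate}. As $\ord_v(x_0)=\frac aN\ord_v(q)$, we obtain a polynomial in $y$ whose coefficients all have order at least $\nu\ord_v(q)$. Hence $\ord_v(f_P)\geq\nu\ord_v(q)$.

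Summing over the cusps gives
$$
12\kappa\nu\leq 2\kappa+(W-E_K)\cdot P=3\kappa+W\cdot P .
$$
By \eqref{eq:supp} and \eqref{eq:inter} this says $\ell_j\leq3-12\nu$, in the notation of Lemma \ref{lem:num} with indices shifted by $K-k$. It holds for every $j$ with $m_j>0$, so the lemma gives the required bound.
\end{proof}

\begin{corollary}\label{cor:opt}
Suppose that a twining system satisfies \eqref{eq:opt}, and that its order is divisible neither by $16$ nor by the cube of an odd prime. Then all its sectors are integral. In particular this holds for every element of $M_{24}$.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{th:int} gives a nonzero $\hat c_{a,j}(\nu,1)$ with $n\nmid a$ and $\nu<1/8$.
\end{proof}

\begin{remark}\label{rem:counter}
Neither hypothesis can simply be omitted. In the system of type $4B$, add $2\eta(4\tau)^8\eta(2\tau)^{-4}\phi_{-2,1}$ to $\phi_{g^{\pm1}}$. This preserves (i) and (ii), but now $\hat c_{1,0}(0,1)=-1/32$. The product has integral exponents and is nevertheless multivalued.

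Next, $F=\eta(\tau)^3\sum_{m\geq1}\left(\frac{28}{m}\right)q^{7\cdot3^4m^2/8}$ has weight $2$ on some $\Gamma_0(n)$, where $n$ has prime factors $2,3,7$. Assign $42F\phi_{-2,1}$ to the generators of $\ZZ/n$ and $0$ to all other elements. This twining system satisfies \eqref{eq:opt}. By Poisson summation, the leading coefficient of $42F|_2S$ has $3$-adic valuation $-1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $n=n_g$ and $N=N_g$. We first show that all sectors are integral. The systems (M) are covered by Corollary \ref{cor:opt}. By (U), two cases remain.

\smallskip
\emph{The systems \textup{(L)}.}
For $(a,b)\in\ZZ^2$ set
$$
\phi_{a,b}(\tau,z)=\ee\big(\tfrac12\rho^2a(a\tau+b)\big)\,\psi\big(\tau,zw+(a\tau+b)\rho\big).
$$
The transformation laws of $\psi$ under $S$ and $T$ give $\phi_{a,b}|\gamma=\phi_{(a,b)\gamma}$. The distribution relation for the Bernoulli polynomial $B_2$ gives
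$$
\frac1{24}\sum_t\frac{b_t}{t}=\frac12\sum_{i=1}^{12}B_2(\{\rho_i\})=\frac{(\rho+x)^2}{2}-\frac12
$$
for some $x\in(\ZZ+\frac12)^{12}$. Since $x^2$ is odd and $n(x,\rho)\in\ZZ$, it follows that $N\rho^2/2\in\ZZ$. So $\phi_{a,b}$ has period $N$ in $b$, and by applying $S$ also in $a$. We have obtained a $\ZZ/N$-family, and
$$
\hat\phi_{a,j}=\eta^{-12}\Big(\sum_{x\in\Omega_v}-\sum_{x\in\Omega_+}\Big)q^{(x+a\rho)^2/2}\zeta^{x_1+x_2},
$$
where both sums are restricted by $(x+\frac a2\rho,\rho)\equiv j/N\bmod1$. This is visibly integral, and it gives the divisor in closed form.

\smallskip
\emph{The systems of Appendix A.}
We apply Theorem \ref{th:int} with the orders of vanishing recorded there. In case (e), every exponent in a sector $a\not\equiv0\bmod n$ exceeds $1/12$, and $n=22$ is squarefree. So all sectors are integral.

In cases (a)--(d), an odd prime $p|n$ has $k=1$, and the exponents in the sectors with $p\nmid a$ exceed $1/12$. Now let $p=2$. The even sectors with $2^k\nmid a$ satisfy \eqref{eq:opt}, so it suffices to prove that the odd sectors are $2$-integral.

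For odd $a$, the series $u_{a,b}$ is the expansion of some $2\prod\eta(t\tau)^{r_t}$ with $\sum r_t\ord_2(t)\leq2$ at a cusp of odd denominator $c$. This expansion is $2\prod(\gcd(t,c)/t)^{r_t/2}$ times a series with algebraic integer coefficients, so it is $2$-integral. For $\nu\equiv aj/N\bmod 1$, the coefficient of $q^\nu$ in $\ee(-bj/N)u_{a,b}$ is unchanged under $b\mapsto b+a$. Hence the coefficient of $q^\nu$ in $\hat u_{a,j}$ is an average over $b$ modulo the odd number $\gcd(a,N)$, and is $2$-integral.

\smallskip
We can now apply Proposition \ref{prop:B} with $M=1$. The product \eqref{eq:B} is \eqref{eq:product} without the prefactor $q\zeta s$, and its factors with $m=0$ give $\varphi_g/(q\zeta)$. So $\Phi^X_g$ is the Borcherds product. Its weight is $k_g$, because the average of $\operatorname{tr}g^b-4$ is $\sum b_t-4$. If the coefficients are rational, then $\phi^X_{g^d}$ is invariant under $\Gamma_0(N/d)$ for $d|N$. Borcherds products of such families are modular on $\Gamma_0^{(2)}(N)$ by \cite[\S2.5]{WWb}, which proves (1).

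If $\Phi_g^X$ is holomorphic, then $\varphi_g$ is a holomorphic Jacobi form by Koecher's principle. So $\eta_g=O(q^{1/4})$ at every cusp, that is, $\sum b_t\gcd(t,c)^2/t\geq6$ for all $c$. The possible shapes are the $42$ listed in \cite[Table 4]{CHVZ} together with $12^2$, $4^120^1$, $3^121^1$, $2^122^1$ and $1^123^1$. The condition for $c=1$ leaves the five shapes in (2) and $1^82^{-8}4^8$, which fails for $c=2$. For the five shapes the twining genera do not depend on $X$, and the products are holomorphic by \cite[Theorem 1.3]{WWb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pairs}]
We recall the input from \cite[\S2.1]{GPRV} and \cite{PV}. There are a normalized $3$-cocycle $\alpha$ on $M_{24}$ and weak Jacobi forms $\phi_{g,h}$ such that $\phi_{g,h}|\gamma$ equals $\phi_{(g,h)\gamma}$ up to a phase. On the first $500$ levels of each twisted sector, and so for all exponents $\nu\leq1/4$, the coefficients are virtual projective characters in $h$. Up to a constant,
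$$
\Phi_{g,h}=\eta_{g,h}\,\phi_{-2,1}\,s\,\exp\Big(-\sum_{m\geq1}s^m\,\mathcal T^\alpha_m\phi_{g,h}\Big).
$$
Here $\eta_{g,h}$ is Mason's eta product, and $\mathcal T_m^\alpha\phi_{g,h}$ is $\frac1m\sum_{ad=m}\sum_{b\bmod d}\phi_{g^d,g^{-b}h^a}(\frac{a\tau+b}d,az)$ with a phase inserted in each term. All these phases, and the $2$-cocycles of the projective characters, are universal monomials in the values of $\alpha$. Changing $\alpha$ by the coboundary of a $2$-cochain $\beta^{\pm1}$ multiplies $\phi_{g,h}$ by $\beta(g,h)/\beta(h,g)$, and $\mathcal T_m^\alpha\phi_{g,h}$ by the $m$-th power of this number.

Let $A=(\ZZ/e^2)^2$ and define $\pi:A\to M_{24}$ by $\pi(a,b)=g^ah^b$. This map factors through $A_0=(\ZZ/e)^2$. By the K\"unneth formula, $H^3(A_0,U(1))=H^4(A_0,\ZZ)$ is generated by products of two first Chern classes of characters. Every character of $A_0$ pulls back to an $e$-th power on $A$. So these products pull back to $e^2$ times a class killed by $e^2$. Hence $\pi^*\alpha$ is the coboundary of a normalized cochain.

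Rescaling the forms $\phi_{\pi x,\pi y}$ accordingly makes all phases and $2$-cocycles trivial. We obtain an $A$-family whose coefficients with $\nu\leq1/4$ are virtual characters. As the index is one, these account for all coefficients with $4\nu\leq r^2$, so Proposition \ref{prop:B} applies with $M=N=e^2$.

The sector $x=0$ is not rescaled. Hence $\hat c_{0,0}(0,0)=o-4$. Up to a monomial, the factors with $m=0$ give $\phi_{-2,1}\prod_{l>0}\det(1-hq^{l/M}\,|\,V_l)$, where $V_l\subset\CC^{24}$ is the $\ee(l/M)$-eigenspace of $g$. Up to a monomial this is $\eta_{g,h}\phi_{-2,1}$. So \eqref{eq:FJ} is $\Phi_{g,h}$ with $s$ multiplied by a phase.
\end{proof}

Theorem \ref{th:add} comes from a single identity in $14$ variables. For a Jacobi form $f(\tau,\mathfrak z)$ of weight $0$ and index $D_{12}$, put $\Grit(f)=\sum_{m\geq1}\frac{s^m}m\sum_{ad=m}\sum_{b\bmod d}f(\frac{a\tau+b}d,a\mathfrak z)$.

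\begin{proposition}\label{prop:D12}
The forms $\psi$ and $\varphi$ of \S\ref{ss:genera} satisfy
$$
\exp(\Grit(\varphi))=1+\varphi\, s\exp(-\Grit(\psi)).
$$
\end{proposition}

\begin{proof}
Let $L=2U\oplus D_{12}$. For $\mu\in\{v,+,-\}$, let $H_\mu$ be the reduced union of the hyperplanes $x^\perp$, where $x\in L'$ has class $\mu$ and $x^2=1$. The vector-valued forms attached to $\psi$ and $-\varphi$ are $(\mathfrak e_v-\mathfrak e_+)/\eta^{12}$ and $(\mathfrak e_--\mathfrak e_+)/\eta^{12}$. The $q^0$-terms of $\psi$ and $-\varphi$ are $\sum_i(\ee(z_i)+\ee(-z_i))$ and $0$. Their Borcherds products are therefore
$$
\Borch(\psi)=\varphi\, s\exp(-\Grit(\psi)),\qquad \Borch(-\varphi)=\exp(\Grit(\varphi))
$$
(see \cite[Theorem 5.9]{WWa}). They have weight $0$ and divisors $H_v-H_+$ and $H_--H_+$.

Since $L\cong2U\oplus E_8\oplus D_4$, the group $\Gamma=\widetilde{\mathrm{SO}}^+(L)$ is perfect \cite[Theorem 1.7]{GHS}. So both products are $\Gamma$-invariant. Every term of $\Grit(\varphi)$ vanishes on $z_1=0$, which is a component of $H_v$. By Eichler's criterion $\Gamma$ permutes the components of $H_v$ transitively, so $\Borch(-\varphi)-1$ vanishes on all of $H_v$. Its only poles are simple and lie on $H_+$. Thus $(\Borch(-\varphi)-1)/\Borch(\psi)$ is holomorphic of weight $0$, hence constant by Koecher's principle. The coefficient of $s$ shows that the constant is $1$.
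\end{proof}

\begin{proof}[Proof of Theorem \ref{th:add}]
Regard Proposition \ref{prop:D12} as an identity of power series in $s$, and substitute $\mathfrak z=zw+\sigma$ with $\sigma\in\{0\}^2\times\RR^{10}$. By the product formula for $\vartheta$, the form $\varphi$ becomes $D(\sigma)\varphi_\sigma$. Here $D(\sigma)=\prod_{j\geq3}2i\sin\pi\sigma_j$, and $\varphi_\sigma$ is continuous in $\sigma$ with $\varphi_{a\rho}=\varphi_{g^a}$. Put $D_g=D(\rho)$. Then $D_g=0$ if $k_g>0$, and $D_g^2=\prod t^{b_t}$ if $k_g=0$.

Take logarithms, divide by $D(\sigma)$ and let $\sigma\to\rho$. By \eqref{eq:FJ} this gives, for every shape,
\begin{equation}\label{eq:addgen}
\frac{\log(1+D_g\Phi^\Lambda_g)}{D_g}=\sum_{m\geq1}\frac{s^m}m\sum_{ad=m}\ \sum_{b\bmod d}\delta_g(a)\,\varphi_{g^a}\Big(\frac{a\tau+b}d,az\Big),
\end{equation}
where $\delta_g(a)=\lim_{\sigma\to\rho}D(a\sigma)/D(\sigma)$, and the left side means $\Phi_g^\Lambda$ if $D_g=0$.

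Assume that all $b_t\geq0$. The numbers $n_g$ and $N_g$ have the same prime factors, since $n_g^2\rho^2/2\in\ZZ$. If $\gcd(a,N_g)>1$, then $g^a$ has a larger fixed space than $g$, so $\delta_g(a)=0$. Otherwise $\varphi_{g^a}=\varphi_g$.

It remains to show that $\delta_g(a)=a^{k_g}\varepsilon_g(a)$. Let $m>1$ be the least counterexample; it is prime to $N_g$. The coefficients of $s^m$ in \eqref{eq:addgen} and in $\Grit(\varphi_g)$ are Jacobi forms of weight $k_g$ on $\Gamma_1(N_g)$. Their difference is a nonzero multiple of $\varphi_g(m\tau,mz)$. But the zero set $z\in\frac1m\ZZ+\tau\ZZ$ of this function is not preserved by $\left(\begin{smallmatrix}1&0\\N_g&1\end{smallmatrix}\right)$, a contradiction.
\end{proof}

The Mathieu systems with at least four cycles are of type (L), except for $3B$, $4C$ and $6B$. So Theorem \ref{th:add} recovers the ten additive lifts of \cite{WWb}. It also identifies their correction factors for $3B$ and $4C$ as the quotients $\Phi_g^\Lambda/\Phi_g^{A_1^{24}}$.

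\section*{Appendix A: Data for Theorem \ref{th:main}}

We list the five umbral systems which are not of type (L) or (M). We write $[\prod t^{r_t}]$ for $\prod\eta(t\tau)^{r_t}$, and class names refer to $M_{24}$. In each case $\chi(g)=0$, and the powers of smaller order are of type (L) or (M). The ``orders'' are the leading exponents $\frac1{24}\sum r_t\gcd(t,c)^2/t$ at the cusps of denominator $c$, where $c$ runs through the proper divisors of the order of the element in increasing order.

\medskip
\noindent\textbf{(a)} $X=A_2^{12}$, shape $4^28^2$. Here $T_g=2[2^44^28^{-2}]$, with orders $\frac3{32},\frac38,\frac12$. The system of $g^2$ is $4A$.

\smallskip
\noindent\textbf{(b)} $X=A_2^{12}$, shape $12^2$. Here $T_g=2[1^12^53^14^{-2}6^{-1}]$, with orders $\frac{19}{144},\frac{13}{36},\frac3{16},\frac19,\frac14$. The system of $g^2$ is of type (L), with $T_{g^2}=2[1^52^{-1}3^16^{-1}]$ of orders $\frac7{36},\frac19,\frac14$ and $T_{g^4}=2[1^33^{-1}]\Theta_{A_2}$ of order $\frac19$. The system of $g^3$ is $4C$, with $T_{4C}=2[1^42^24^{-2}]$.

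\smallskip
\noindent\textbf{(c)} $X=A_2^{12}$, shape $4^120^1$. Here $T_g=2[1^{-1}2^74^{-2}5^110^{-1}]$, with orders $\frac7{80},\frac9{20},\frac15,\frac3{16},\frac14$. The systems of $g^2$ and $g^5$ are $10A$ and $4C$.

\smallskip
\noindent\textbf{(d)} $X=A_4^6$, shape $12^2$. Here $T_g=2[1^22^23^{-2}6^412^{-2}]$, with orders $\frac{17}{144},\frac{11}{36},\frac1{16},\frac29,\frac34$. The system of $g^2$ is $6B$. That of $g^3$ is of type (L), with $T_{g^3}=2[1^{-4}2^{14}4^{-6}]$ of orders $\frac1{16},\frac34$.

\smallskip
\noindent\textbf{(e)} $X=A_2^{12}$, shape $2^122^1$. Put $\mathcal L_d=\frac d{24}(dE_2(d\tau)-E_2(\tau))$ and $f_{11}=[1^211^2]$. Let $f_{44}=q+q^3-3q^5+2q^7-2q^9-q^{11}+\cdots$ be the newform of level $44$. Then
\begin{align*}
T_g&=\tfrac1{15}(3\mathcal L_2-\mathcal L_4+2\mathcal L_{11}-3\mathcal L_{22}+\mathcal L_{44})
+\tfrac{11}5\big(f_{11}(\tau)+4f_{11}(2\tau)+8f_{11}(4\tau)\big)-\tfrac{22}3f_{44}\\
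&=2-5q+4q^2-9q^3+4q^4+25q^5-6q^6-18q^7-18q^8+12q^9+2q^{10}-5q^{11}-6q^{12}+\cdots.
\end{align*}
This is integral by Sturm's bound. The system of $g^{11}$ is $2B$, and $T_{g^2}=\frac25\mathcal L_{11}+\frac{33}5f_{11}$.

At a cusp of denominator $c$, the form $\mathcal L_d$ has constant term $\frac1{24}(\gcd(c,d)^2-d)$. So $u_{a,b}$ has no constant term for $22\nmid a$. The cusp widths and multipliers allow only two other exponents up to $1/12$, namely $1/44$ and $3/44$ in $T_g$ at the cusp $0$. Since $f_d|_2S=-\frac1df_d(\tau/d)$ for $d=11,44$, their coefficients are
$$
-\tfrac1{15}-\tfrac1{10}+\tfrac16=0,\qquad -\tfrac4{15}+\tfrac1{10}+\tfrac16=0 .
$$

\medskip
\noindent\emph{Condition \textup{(i)}.} Each twining genus $\phi_h$ has a multiplier of the form $\ee(-\theta_hcd)$ on $\Gamma_0(n_h)$ \cite{CH,PVZ}. Evaluating it at $ST^{-n_h}S^{-1}$ shows that $\theta_h$ is congruent modulo $1/n_h$ to the exponents at the cusp $0$. Take $\theta=\frac3{32},\frac{19}{144},\frac7{80},\frac{17}{144},\frac1{44}$ in the five cases. The data above then give $\theta_{g^t}\equiv t^2\theta\bmod1/n_{g^t}$ for all $t$.

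\smallskip
\noindent\emph{Condition \textup{(ii)}.} The coefficients are integers, so (ii) amounts to $\phi_{g^t}\equiv\phi_{g^{t/p}}\bmod p^{\ord_p(t)}$ for $p|t|n$. If $t$ has a second prime factor, this follows from (ii) for a power of $g$ of smaller order. The congruences for $\chi$ are clear from the shapes. So we need only compare the series $u_{0,t}$ when $t$ is a prime power.

In (a)--(d), the case of an odd prime $t=p$ follows from $\eta(p\tau)\equiv\eta(\tau)^p\bmod p$. Modulo $4$, both $u_{0,2}$ and $u_{0,4}$ are congruent to $2$, $2[1^33^{-1}]$, $2[1^55^{-1}]$ and $2[1^63^{-2}]$ in the four respective cases. For this we use
\begin{gather*}
T_{4A}=2[2^84^{-4}],\quad T_{10A}=2[1^32^15^110^{-1}],\quad T_{6B}=2[1^22^23^26^{-2}],\quad T_{3B}=2[1^63^{-2}],\\
T_{2A}=16\mathcal L_2,\quad T_{5A}=2\mathcal L_5,\quad [1^55^{-1}]=1-5\sum_{d,l\geq1}\big(\tfrac d5\big)d\,q^{dl}.
\end{gather*}
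This settles $t=4$, and also $t=2$ because $T_g$ is even. The case $t=8$ is $\phi_{2A}\equiv\phi_{1A}\bmod8$, which holds by (ii) for $8A$.

In (e), the displayed formulas give $u_{0,1}\equiv f_{11}\equiv u_{0,2}\bmod2$ and $T_g\equiv-24\mathcal L_2+8\mathcal L_4=T_{2B}\bmod11$.

\begin{thebibliography}{99}
\bibitem{Bor} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).
\bibitem{Car} S. Carnahan, \emph{Generalized moonshine, II: Borcherds products}, Duke Math. J. 161 (2012).
\bibitem{CNS} K. \v Cesnavi\v cius, M. Neururer and A. Saha, \emph{The Manin constant and the modular degree}, J. Eur. Math. Soc. 26 (2024).
\bibitem{Che} M. Cheng, \emph{K3 surfaces, $N=4$ dyons, and the Mathieu group $M_{24}$}, arXiv:1005.5415.
\bibitem{CDa} M. Cheng and J. Duncan, \emph{The largest Mathieu group and (mock) automorphic forms}, Proc. Sympos. Pure Math. 85 (2012).
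\bibitem{CDb} M. Cheng and J. Duncan, \emph{On Rademacher sums, the largest Mathieu group, and the holographic modularity of moonshine}, Commun. Number Theory Phys. 6 (2012).
\bibitem{CDH} M. Cheng, J. Duncan and J. Harvey, \emph{Umbral moonshine and the Niemeier lattices}, arXiv:1307.5793.
\bibitem{CH} M. Cheng and S. Harrison, \emph{Umbral moonshine and K3 surfaces}, arXiv:1406.0619.
\bibitem{CHVZ} M. Cheng, S. Harrison, R. Volpato and M. Zimet, \emph{K3 string theory, lattices and moonshine}, arXiv:1612.04404.
\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349 (1973).
\bibitem{DM} J. Duncan and S. Mack-Crane, \emph{Derived equivalences of K3 surfaces and twined elliptic genera}, arXiv:1506.06198.
\bibitem{EH} T. Eguchi and K. Hikami, \emph{Twisted elliptic genus for K3 and Borcherds product}, Lett. Math. Phys. 102 (2012).
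\bibitem{EOT} T. Eguchi, H. Ooguri and Y. Tachikawa, \emph{Notes on the K3 surface and the Mathieu group $M_{24}$}, Exp. Math. 20 (2011).
\bibitem{GPRV} M. Gaberdiel, D. Persson, H. Ronellenfitsch and R. Volpato, \emph{Generalised Mathieu moonshine}, arXiv:1211.7074.
\bibitem{Gann} T. Gannon, \emph{Much ado about Mathieu}, Adv. Math. 301 (2016).
\bibitem{Gant} N. Ganter, \emph{Hecke operators in equivariant elliptic cohomology and generalized moonshine}, CRM Proc. Lecture Notes 47 (2009).
\bibitem{GS} S. Govindarajan and S. Samanta, \emph{Mathieu moonshine and Siegel modular forms}, arXiv:2011.07922.
\bibitem{GHS} V. Gritsenko, K. Hulek and G. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).
\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton University Press, 1985.
\bibitem{PVZ} N. Paquette, R. Volpato and M. Zimet, \emph{No more walls! A tale of modularity, symmetry, and wall crossing for 1/4 BPS dyons}, arXiv:1702.05095.
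\bibitem{PV} D. Persson and R. Volpato, \emph{Second quantized Mathieu moonshine}, arXiv:1312.0622.
\bibitem{Rau} M. Raum, \emph{$M_{24}$-twisted product expansions are Siegel modular forms}, arXiv:1208.3453.
\bibitem{Stu} J. Sturm, \emph{On the congruence of modular forms}, Lecture Notes in Math. 1240 (1987).
\bibitem{WWa} H. Wang and B. Williams, \emph{The fake monster algebra and singular Borcherds products}, arXiv:2207.14518 (numbering as cited in \cite{WWb}).
\bibitem{WWb} H. Wang and B. Williams, \emph{Mathieu moonshine and Borcherds products}, arXiv:2208.00574.
\end{thebibliography}

\end{document}
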